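# A short elementary proof of Shen's theorem on Lehmer's problem in short intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen recently proved that, for a large prime $q$ and $N$ as small as $q^{1/2}\exp(-(\log q)^{1/2-2\delta})$, about half of the integers $n\le N$ have parity opposite to that of their inverse modulo $q$. We give a short proof of a stronger statement. The only fact we use about the distribution of primes is Chebyshev's upper bound, and no estimate for exponential sums is quoted.

## 1. Introduction

Let $q>1$ be odd. For $(n,q)=1$, let $\bar n\in[1,q-1]$ be the inverse of $n$ modulo $q$. Put
$$L(N,q)=\#\{1\le n\le N:\ (n,q)=1,\ n+\bar n\text{ is odd}\}.$$

### Previous results

D. H. Lehmer asked about the size of $L(q-1,q)$, and Zhang [Z] found an asymptotic formula. Using Weil's bound, Zheng proved in 1993 that
$$L(N,q)=\tfrac12N\varphi(q)/q+O(q^{1/2}\tau(q)\log^2q);$$
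see [S2, (1.2)]. Shen treated $N\ge q^\varepsilon$ for squarefree $q$ with only small prime factors [S1], and then went below $q^{1/2}$ for prime $q$.

**Theorem A** (Shen [S2, Theorem 1]). *Let $q$ be an odd prime, let $0<\delta<1/4$, and suppose that*
$$q^{1/2}\exp\big(-(\log q)^{1/2-2\delta}\big)\le N\le q-1.$$
*Then $L(N,q)=\tfrac12N\varphi(q)/q+O_\delta\big(N(\log q)^{-\delta}\big)$.*

Shen's proof splits the Fourier frequencies into three ranges. Two ranges are handled by two different "shift by $ab$" arguments, whose inputs are Weil's bound and a theorem of Kerr on multiplicative congruences. The third uses the estimate of Bourgain and Garaev [BG1, Theorem 5]:
$$\max_{(h,q)=1}\Big|\sum_{n\le N,\ (n,q)=1}e^{2\pi ih\bar n/q}\Big|\le N\,\frac{(\log\log q)^{O_c(1)}}{(\log q)^{1/2}}\qquad(N>q^c,\ q\text{ large}).\tag{1}$$
The proof of (1) uses successive minima of lattices, estimates for smooth numbers, and Bourgain's multilinear exponential sum bound, which rests on sum-product theory. For prime $q$, further estimates of this kind are due to Bourgain and Garaev [BG2] and to Korolev [Ko1, Ko2, Ko3]. They build on a method of Karatsuba [Ka1, Ka2].

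One can shorten Shen's deduction by combining any sufficiently strong estimate of this kind with the Erdős–Turán inequality. For prime $q$ and $N>q^c$, the bound (1) then gives the error term $N(\log q)^{-1/2+o(1)}$. That route leaves all the difficulty inside the quoted estimate. We give a direct proof instead.

### What is new

**Theorem 1.** *For every odd prime $q$ and $2\le N\le q-1$,*
$$L(N,q)=\frac N2+O\Big(N\,\frac{(\log q)^{2/3}(\log\log q)^3}{\log N}\Big),$$
*with an absolute implied constant.*

**Theorem 1 implies Theorem A.** Theorem A is trivial for bounded $q$. If $\log q\ge36$, its hypothesis gives $N\ge q^{1/3}$. The error in Theorem 1 is then
$$\ll N(\log q)^{-1/3}(\log\log q)^3\ll N(\log q)^{-1/4},$$
and the two main terms differ by $N/(2q)$. So Theorem A holds in its whole range, with a constant independent of $\delta$. ∎

The contribution of this note is the proof; we do not claim to improve the known bounds for short Kloosterman sums. The proof has three simplifying features.

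1. **An exact identity produces the bilinear forms.** Applying $\log n=\sum_{d\mid n}\Lambda(d)$ twice extracts two prime variables, with nonnegative weights. We never have to count integers that lack a suitable factorisation, so no sieve or smooth-number estimate is needed.
2. **The spacing of fractions replaces the geometry of numbers.** Lemma 1 gives, in one paragraph, a pointwise bound that takes the place of the mean value theorem [BG1, Theorem 2].
3. **Exceptional terms are discarded before the Fourier expansion.** The primes for which the bilinear estimate fails have small total weight. What remains saves a large power of $\log q$, so one estimate handles all frequencies. Sum-product theory, Weil's bound, the shifts and the Erdős–Turán inequality are not needed.

Several ideas are borrowed. The double use of Hölder's inequality in Lemma 2, together with the rigidity of sums of reciprocals of primes, is Karatsuba's method. The choice of exponents, the role of the critical sizes $q^{1/(2j)}$, and the standard subdivision into short intervals all appear in [BG1]. Montgomery and Vaughan [MV] used the identity for $\log n$ to create bilinear exponential sums.

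Sections 2–4 contain the complete proof. Section 5, which is not needed for Theorem A, extends it to all odd moduli.

## 2. Notation and good primes

We use Chebyshev's bound [HW, Theorem 414] and its consequence by dyadic subdivision:
$$\sum_{n\le x}\Lambda(n)\ll x,\qquad \sum_{x\le n\le y}\frac{\Lambda(n)}n\ll1+\log\frac yx\qquad(0<x\le y).\tag{2}$$
Write $e_q(x)=e^{2\pi ix/q}$, and put
$$\lambda=\log q,\qquad K=\lambda^{1/3},\qquad H=\lambda^{9K^2}.$$
We may assume that $N$ is an integer. We may also assume that $q$ is large, so that
$$2\le K<H<\sqrt q,\qquad H^K>q,\qquad 2K^K\le\lambda^{K^2}.$$

Call a prime $p$ *good* if $p>H$ and no power of $p$ lies in $[\sqrt q/H,\ \sqrt q\,H]$. Call every other positive integer *bad*. We claim that
$$E:=\sum_{n\text{ bad}}\frac{\Lambda(n)}n\ll\lambda^{2/3}(\log\lambda)^2.\tag{3}$$
Non-primes contribute $O(1)$, and primes up to $H$ contribute $O(\log H)$. Any other bad prime satisfies $p^j\in[\sqrt q/H,\sqrt q\,H]$ for some $j\le K$, because $H^K>q$. For each $j$, this confines $p$ to an interval of the form $[x,xH^{2/j}]$. By (2), these primes contribute
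$$\ll\sum_{j\le K}\Big(1+\frac{\log H}j\Big)\ll\log H\,\log\lambda.$$
Since $\log H=9\lambda^{2/3}\log\lambda$, this proves (3).

## 3. A bilinear estimate

A *block with maximum $X$* is a set of good primes, none dividing $q$, which contains $X$ and is contained in $(X/2,X]$.

**Lemma 1.** *Let $\mathcal A$ be a block with maximum $X$. There is a positive integer $k\le K$ such that, for every $t$,*
$$r(t):=\#\{(p_1,\dots,p_k)\in\mathcal A^k:\ \bar p_1+\dots+\bar p_k\equiv t \pmod q\}\le\lambda^{-8K^2}\frac{X^k}{\sqrt q}.$$

*Proof.* Let $k$ be the least integer with $X^k>\sqrt q$. Since $X>H>q^{1/K}$, we have $1\le k\le1+K/2\le K$. Since $X$ is good,
$$X^k>\sqrt q\,H,\qquad X^{k-1}<\sqrt q/H.\tag{4}$$
(For $k=1$, the second inequality is just $H<\sqrt q$.)

For a tuple counted by $r(t)$, write
$$\frac1{p_1}+\dots+\frac1{p_k}=\frac uv,\qquad v=p_1\cdots p_k\le X^k.$$
Then $u\equiv tv\pmod q$. Any two such fractions $u/v$ and $u'/v'$ therefore satisfy $q\mid uv'-u'v$. So they are either equal or at least $q/X^{2k}$ apart. They all lie in $[k/X,2k/X)$, and hence take at most $1+kX^{2k-1}/q$ distinct values.

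Each value determines its tuple up to order. Indeed, two tuples with the same value give a relation $\sum_{p\in\mathcal A}n_p/p=0$ with integers $|n_p|\le k<p$. Clearing denominators shows that $p\mid n_p$, so every $n_p$ is zero.

Using $k\cdot k!\le k^k$ and (4), we obtain
$$r(t)\le k!\Big(1+\frac{kX^{2k-1}}q\Big)\le k^k\Big(\frac{\sqrt q}{X^k}+\frac{X^{k-1}}{\sqrt q}\Big)\frac{X^k}{\sqrt q}\le\frac{2K^K}H\cdot\frac{X^k}{\sqrt q}.$$
Finally, $2K^K/H\le\lambda^{-8K^2}$. ∎

**Lemma 2.** *Let $\mathcal A,\mathcal B$ be blocks with maxima $X,Y$. If $|\alpha_a|\le1$, $|\beta_b|\le1$ and $(h,q)=1$, then*
$$S:=\sum_{a\in\mathcal A}\sum_{b\in\mathcal B}\alpha_a\beta_b\,e_q(h\bar a\bar b)\qquad\text{satisfies}\qquad|S|\le\lambda^{-8}XY.$$

*Proof.* Lemma 1 gives an exponent $k$ and a counting function $r$ for $\mathcal A$. Likewise it gives $\ell$ and $s$ for $\mathcal B$. Sums over $t$ run modulo $q$, so $\sum_tr(t)\le X^k$ and $\sum_ts(t)\le Y^\ell$.

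By Hölder's inequality, there are complex numbers $\theta_a$ of modulus $1$ such that
$$|S|^\ell\le X^{\ell-1}\sum_a\Big|\sum_b\beta_be_q(h\bar a\bar b)\Big|^\ell=X^{\ell-1}\sum_a\theta_a\Big(\sum_b\beta_be_q(h\bar a\bar b)\Big)^\ell.$$
Put $F(t)=\sum_a\theta_ae_q(t\bar a)$. Expanding the $\ell$-th power and summing over $a$ first gives
$$|S|^\ell\le X^{\ell-1}\sum_ts(t)\,|F(ht)|.$$
A second application of Hölder's inequality, with weights $s(t)$, gives
$$|S|^{2k\ell}\le X^{2k(\ell-1)}\,Y^{\ell(2k-1)}\,(\max s)\sum_t|F(ht)|^{2k}.$$
Since $(h,q)=1$, orthogonality yields
$$\sum_t|F(ht)|^{2k}=\sum_t|F(t)|^{2k}\le q\sum_tr(t)^2\le qX^k\max r.\tag{5}$$
Therefore, by Lemma 1,
$$\Big(\frac{|S|}{XY}\Big)^{2k\ell}\le q\cdot\frac{\max r}{X^k}\cdot\frac{\max s}{Y^\ell}\le\lambda^{-16K^2}.\tag{6}$$
As $k\ell\le K^2$, the lemma follows. ∎

## 4. Proof of Theorem 1

Put $f(n)=(-1)^{n+\bar n}$ and $T=\sum_{n\le N}f(n)$, so that $L(N,q)=(N-T)/2$. We must show that
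$$T\log N\ll N\lambda^{2/3}(\log\lambda)^3.\tag{7}$$

**Step 1: an identity.** For integers $a,b\ge2$ and $m\ge1$, define the weight
$$w(a,b,m)=\frac{\Lambda(a)\Lambda(b)}{\log(bm)}\ge0.$$
Applying $\sum_{d\mid n}\Lambda(d)=\log n$ twice, we get
$$\sum_{bm=u}w(a,b,m)=\Lambda(a)\quad(u\ge2),\qquad\sum_{abm=n}w(a,b,m)=\log n-\Lambda(n).\tag{8}$$
Since $\sum_{n\le N}\big(\log(N/n)+\Lambda(n)\big)\ll N$, it follows that
$$T\log N=\sum_{abm\le N}w(a,b,m)f(abm)+O(N).\tag{9}$$

**Step 2: discarding terms.** For $i\ge1$, let $\mathcal P_i$ be the set of good primes in $(e^{(i-1)/\lambda},e^{i/\lambda}]$. We discard three kinds of triples from (9), using only $|f|\le1$.

- *Triples with $a$ bad.* By the first identity in (8), their total weight is at most $\sum_{a\text{ bad}}\Lambda(a)N/a=NE$.

- *Triples with $b$ bad.* Summing over $a$ first and using (2), their total weight is
$$\ll\sum_{b\text{ bad}}\ \sum_{m\le N}\frac{\Lambda(b)}{\log(2m)}\cdot\frac N{bm}\ll NE\log\lambda.$$

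- *Triples with $a\in\mathcal P_i$, $b\in\mathcal P_j$ and $me^{(i+j)/\lambda}>N$.* These satisfy $Ne^{-2/\lambda}<abm\le N$. By the second identity in (8), their total weight is at most $(2N/\lambda+1)\log N\ll N$.

When $me^{(i+j)/\lambda}\le N$, the condition $abm\le N$ holds for all $a\in\mathcal P_i$ and $b\in\mathcal P_j$. So, by (3),
$$T\log N=\sum_{\substack{i,j,m\ge1\\ me^{(i+j)/\lambda}\le N}}U_{i,j,m}+O\big(N\lambda^{2/3}(\log\lambda)^3\big),\tag{10}$$
where
$$U_{i,j,m}=\sum_{a\in\mathcal P_i}\sum_{b\in\mathcal P_j}w(a,b,m)f(abm).$$

**Step 3: cancellation.** Consider the function modulo $q$ that equals $(-1)^x$ for $1\le x\le q-1$ and vanishes at $0$. Since $q$ is odd, summing a geometric series shows that its Fourier coefficients are
$$c_h=\frac1q\sum_{x=1}^{q-1}(-1)^xe_q(-hx)=\frac1q\cdot\frac{1-e_q(-h)}{1+e_q(-h)}\qquad(0\le h<q).$$
Thus $c_0=0$ and $|c_h|\le1/(q|\cos(\pi h/q)|)\le1/|q-2h|$. In particular, $\sum_h|c_h|\ll\lambda$.

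Fix a triple $(i,j,m)$ in (10) with $\mathcal P_i$ and $\mathcal P_j$ non-empty. These two sets are blocks, because $e^{1/\lambda}<2$ and their elements are less than $q$. Their maxima satisfy $XY\le N/m$. Good primes are odd, so Fourier inversion gives
$$f(abm)=(-1)^m\sum_{h=1}^{q-1}c_h\,e_q(h\bar m\,\bar a\bar b).$$
Also $w(a,b,m)=\lambda\alpha_a\beta_b$, where
$$\alpha_a=\frac{\log a}\lambda\in[0,1],\qquad\beta_b=\frac{\log b}{\log(bm)}\in[0,1].$$
Since $q$ is prime, Lemma 2 applies with each $h\bar m$ in place of $h$. Hence
$$|U_{i,j,m}|\le\lambda\sum_h|c_h|\cdot\lambda^{-8}\frac Nm\ll\frac N{\lambda^6m}.$$
In (10) we have $i,j\le\lambda^2$ and $m\le N$. The sum there is therefore
$$\ll\lambda^4\sum_{m\le N}\frac N{\lambda^6m}\ll\frac N\lambda.$$
This proves (7), and with it Theorems 1 and A. ∎

## 5. All odd moduli

Shen [S2, (1.1)] expects the asymptotic formula to hold for every odd $q$ once $N>q^\varepsilon$, and proves this for almost all $q$. A small addition to the argument above gives it for every odd $q$.

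**Theorem 2.** *For every odd $q\ge3$ and $2\le N\le q-1$,*
$$L(N,q)=\frac12\,\#\{n\le N:(n,q)=1\}+O\Big(N\,\frac{(\log q)^{2/3}(\log\log q)^3}{\log N}\Big).$$
*In particular, for fixed $\varepsilon>0$, we have $L(N,q)\sim\frac12N\varphi(q)/q$ as $q\to\infty$, uniformly for $q^\varepsilon\le N\le q-1$.*

*Proof.* Set $f(n)=0$ when $(n,q)>1$. It again suffices to prove (7). Sections 2 and 3, Steps 1 and 2, and the formula for $c_h$ did not use the primality of $q$. In (10) we may now restrict to $(m,q)=1$ and remove the prime divisors of $q$ from each $\mathcal P_i$, since the terms removed vanish. It remains to allow $(h,q)>1$ in Step 3. Put $D=\lambda^{2K^2}$.

Suppose first that $(h,q)\le D$. Multiplication by $h\bar m$ is then at most $D$-to-one modulo $q$. So the bounds (5) and (6) lose a factor of at most $D$, and the conclusion of Lemma 2 holds with $\lambda^{-7}$ in place of $\lambda^{-8}$.

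For the other frequencies we use the trivial bound $|S|\le XY$. Since $(h,q)$ divides the nonzero integer $q-2h$,
$$\sum_{(h,q)>D}|c_h|\ll\lambda\sum_{d\mid q,\ d>D}\frac1d\le\frac\lambda{\sqrt D}\prod_{p\mid q}\big(1-p^{-1/2}\big)^{-1}\le\frac{\lambda\,e^{O(\sqrt\lambda)}}{\sqrt D}\ll\lambda^{-6}.$$
Here we used that $q$ has at most $\lambda$ prime factors, so that $\sum_{p\mid q}p^{-1/2}\ll\sqrt\lambda$, while $\sqrt D=\exp(\lambda^{2/3}\log\lambda)$.

Together these give $U_{i,j,m}\ll N/(\lambda^5m)$. The sum in (10) is thus $O(N)$, and (7) follows.

The last assertion follows from $\#\{n\le N:(n,q)=1\}=N\varphi(q)/q+O(\tau(q))$ and the standard bounds $\tau(q)\ll_\varepsilon q^{\varepsilon/2}$ and $\varphi(q)/q\gg1/\log\log q$ [HW, Theorems 315 and 328]. ∎
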